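\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\sa}{\mathsf a}\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\sC}{\mathsf C}\newcommand{\sD}{\mathsf D}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{\large\bf SEIFERT CIRCLES AND\\ THE CROSSING NUMBERS OF AMPHICHEIRAL KNOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Stoimenow's theorem that every integer $n\ge15$ is
the crossing number of a prime amphicheiral knot. One family of knots covers
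all odd $n\ge17$. Their genus is so large that a diagram with fewer crossings
could have only five Seifert circles. This leaves at most four explicit
diagrams, and they have the wrong determinant. As in the original proof, the
case $n=15$ is quoted from the knot tables. Everything else is done by hand.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is a short proof of the following result of Stoimenow \cite{St}.

\begin{theorem}\label{main}
Every integer $n\ge 15$ is the crossing number of a prime amphicheiral knot.
\end{theorem}

The question goes back to Tait's tables. By the work of Kauffman, Murasugi and
Thistlethwaite \cite{Ka,Mu,Th1}, alternating amphicheiral knots realize all
even $n\ge4$ and no odd $n$. A prime amphicheiral knot of crossing number $15$
appeared in the tabulation of Hoste, Thistlethwaite and Weeks \cite{HTW}. The
difficulty lies in the odd $n\ge17$, and for these we know of no proof other
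than the one in \cite{St}, which is surveyed in \cite{St2}.

That proof starts from an amphicheiral knot with a semiadequate diagram of $n$
crossings. By \cite{Th2}, a diagram $E$ with fewer crossings would be adequate.
The possible $A$-states of $E$ are then built up loop by loop. This takes two
long case analyses, one for each odd residue modulo $4$, several computer
enumerations, and a table search for $n=17$. We keep the first step, but
reconstruct the \emph{Seifert} state of $E$ instead.

\emph{Five Seifert circles.} Our knots (\S\ref{S4}) have genus $(n-5)/2$. So
$E$ has at most five Seifert circles, however large $n$ is.

\emph{Two $3$-braids.} A count of loops shows that $E$ consists of a positive
and a negative closed $3$-braid, of four syllables each, with one Seifert
circle in common (\S\ref{S52}).

\emph{Four diagrams.} The second coefficient of the Alexander polynomial
(\S\ref{S3}) and the third coefficient of the Jones polynomial tell how the two
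braids interleave (\S\ref{S53}). The determinant excludes what remains
(\S\ref{S54}).

Several ingredients come from \cite{St}: the reduction to adequate diagrams,
the use of the block number and of the intertwining graph, and the parity
argument at the end of the primeness proof. Our first knot is Stoimenow's $17$
crossing example, which we extend by twisting at a different pair of places.
The degree of the Alexander polynomial also occurs in \cite{St}, but only at a
late stage, to sort the output of an enumeration. Estimating crossing numbers
by genus and Seifert circles is a familiar idea; see for example \cite{Gr}.
No result of \cite{St} is assumed, except for a formula proved independently
in \cite{DL} and quoted from there.

\section{Basic preliminaries}

Diagrams lie on the sphere. We write $c(D)$, $c_\pm(D)$, $w(D)$ and $s(D)$ for
the number of crossings, the numbers of positive and negative crossings, the
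writhe, and the number of Seifert circles of $D$. The mirror image is $!D$.

The \emph{$A$-state} of $D$ arises by $A$-splicing all crossings; at a positive
crossing this is the oriented splicing. It consists of \emph{loops}, and each
crossing leaves a \emph{trace}, an arc joining the two spliced strands. The
diagram is \emph{$A$-adequate} if no trace has both ends on one loop \cite{LT}.

\begin{defi}
Let $D$ be $A$-adequate. All traces between two given loops form a
\emph{connection}, which is \emph{multiple} if it has at least two traces. Let
$G(D)$ be the simple graph of loops and connections. We write $v(D)$,
$\alpha(D)$ and $\triangle(D)$ for its numbers of vertices, blocks (bridges
included) and triangles, and $\beta(D)$ for its first Betti number.

Two connections at a common loop are \emph{intertwined} if two traces of the
one alternate along that loop with two traces of the other. They then meet the
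loop from opposite sides. The graph $IG(D)$ has the multiple connections as
vertices and the intertwined pairs as edges. Its Euler characteristic is
denoted by $\chi(D)$.
\end{defi}

Let $F=a^{-w(D)}\Lambda_D(a,z)$ be the Kauffman polynomial, $V$ the Jones
polynomial, and $T_G$ the Tutte polynomial of a graph $G$.

\begin{theorem}[Thistlethwaite \cite{Th2}]\label{TT}
Let $D$ be a knot diagram. Every monomial $a^iz^j$ of $\Lambda_D$ has
$i+j\le c(D)$. The terms with $i+j=c(D)$ add up to
$z^{c(D)}\,T_{G(D)}(a/z,0)\neq0$ if $D$ is $A$-adequate, and to zero otherwise.
\end{theorem}

(In \cite{Th2} this Tutte polynomial is written as a product of two factors,
one for the crossings of each checkerboard sign.)

\begin{theorem}[Dasbach--Lin {\cite[Theorem 4.1]{DL}}]\label{TDL}
If $D$ is an $A$-adequate knot diagram, then
\[
V=\pm\, t^{(c_+-2c_--v+1)/2}\Bigl(1-\beta\,t+
\Bigl(\tbinom{\beta+1}{2}-\triangle+\chi\Bigr)t^2+\dots\Bigr).
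\]
\end{theorem}

\begin{corr}\label{red}
Let $K$ be amphicheiral, with an $A$-adequate diagram $D$ such that $c_-(D)=m$
and $c_+(D)=m+1$. Let $E$ be a diagram of $K$ with $c(E)\le 2m$. Then
$c_+(E)=c_-(E)=m$, the diagram $E$ is $A$-adequate, and
\[
v(E)=v(D)-1,\qquad \alpha(E)=\alpha(D)-1,\qquad \chi(E)=\chi(D).
\]
\end{corr}

\begin{proof}
By Theorem \ref{TT}, the total degree of $F$ is at most $2c_-$ for every
diagram, with equality exactly for the $A$-adequate ones. So it equals $2m$.
Applying this to $E$ and $!E$ gives the first two claims. The terms of top
degree give $T_{G(D)}(t,0)=t\,T_{G(E)}(t,0)$. Hence $G(D)$ has the same
chromatic polynomial as $G(E)$ with a pendant edge added. This polynomial
determines the numbers of vertices, edges, triangles and blocks of a connected
simple graph. So $v$ and $\alpha$ drop by one, while $\beta$ and $\triangle$ do
not change. By Theorem \ref{TDL}, neither does $\chi$.
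\end{proof}

The skein polynomial $P(u,z)$ is normalized by $u^{-1}P_+-uP_-=zP_0$. For a
knot it is even in both variables, and mirroring inverts $u$. With
$z=t^{1/2}-t^{-1/2}$ we have $P(1,z)=\Delta(t)$, the Alexander polynomial, and
$P(t,z)=V(t)$. We use the identity $P(u,u^{-1}-u)=1$ of \cite{LM} and the
Morton--Franks--Williams inequality \cite{Mo,FW}
\begin{equation}\label{MFW}
\min\deg_uP\ \ge\ w(D)-s(D)+1 .
\end{equation}

We describe diagrams by their \emph{Tait graphs}, with a vertex for each black
region and an edge for each crossing. The \emph{weight} of an edge is $+1$ if
the $A$-splicing separates the two black corners, and $-1$ if it joins them.
Thus the $A$-state bounds a neighbourhood of the subgraph formed by all
vertices and the edges of weight $-1$. In particular,
\begin{equation}\label{side}
\text{two traces meet a loop from the same side if and only if their weights agree.}
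\end{equation}
An edge of weight $\pm j$ stands for $j$ parallel edges of weight $\pm1$, and
one of weight $\pm1/j$ for a path of $j$ such edges. The following facts are
standard.
\begin{itemize}
\item Reflecting the plane graph does not change the link. The dual graph with
reciprocal weights gives the mirror image.
\item A trivalent vertex, joined to $X,Y,Z$ with weights $1,-1,x$, can be
exchanged for a triangular face whose sides $XZ,YZ,XY$ have weights
$1,-1,-1/x$. This \emph{star--triangle move} slides a strand across the
twist~$x$.
\item Delete one row and the corresponding column of the weighted Laplacian
(Goeritz) matrix. Its determinant, times the product of the denominators of the
weights, is up to sign the determinant of the link. The latter is odd exactly
for knots.
\end{itemize}

\section{Alexander polynomial and Seifert circles}\label{S3}

All crossings between two given Seifert circles of a connected diagram $D$ form
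a \emph{class}. Circles and classes are the vertices and edges of a simple
bipartite graph $\Sigma(D)$. Let $S$ be a Seifert matrix of the surface given
by Seifert's algorithm. It has size $c(D)-s(D)+1$, and $\det(S+\lm S^T)$ is,
up to a unit, the Alexander polynomial at $t=-\lm$.

\subsection{The first coefficient}

We have $\spn\Delta\le c(D)-s(D)+1$, with equality exactly if $\det S\ne0$. In
that case we call $D$ \emph{full}.

\begin{lemma}\label{square}
Let $D$ be full, with $s(D)\le5$. Then all crossings in a class have the same
sign. If $\Sigma(D)$ is not a tree, it contains a $4$-cycle with at least three
edges of the same sign.
\end{lemma}

\begin{proof}
The Seifert surface is an iterated Murasugi sum of the surfaces of the blocks
of $\Sigma(D)$. So $S$ is block triangular, and we may assume that $\Sigma(D)$
is a single block: an edge, a $4$-cycle or $K_{2,3}$. Deleting two adjacent
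vertices leaves such a graph connected or empty. Hence the crossings of each
class form a single twist.

If a twist had crossings of both signs, a second Reidemeister move would lower
$c-s+1$ or split the diagram, so $D$ would not be full. If a twist has two or
more crossings, then by the skein relation removing one of them changes the
coefficient of $z^{c-s+1}$ in the Conway polynomial at most by a sign. So we
may assume that every class is a single crossing.

Suppose that there are $4$-cycles, and that each has two edges of either sign.
Then the half twists of the surface cancel around the $4$-cycle, or along each
of the three paths of $K_{2,3}$. So $D$ is a trivial link of two or three
components, and $\Delta=0$, a contradiction.
\end{proof}

\subsection{The second coefficient}

\begin{defi}
We call $D$ a \emph{tree diagram} if $\Sigma(D)$ is a tree and every class has
at least two crossings, all of one sign. Two classes of any diagram \emph{face}
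each other if they meet a common Seifert circle from opposite sides. Taken
alone, they form a closed $3$-braid
$\sigma_1^{x_1}\sigma_2^{y_1}\cdots\sigma_1^{x_l}\sigma_2^{y_l}$. We call the
factors its \emph{syllables}, and $l$ the \emph{index} of the pair.
\end{defi}

Special cases of the next formula are known; see \cite{AC} for alternating
braids.

\begin{prop}\label{second}
A tree diagram $D$ is full, and $\det(S+\lm S^T)=\pm(1+\delta\lm+\dots)$ with
\[
\delta=s(D)-1-\#\{\text{facing pairs of equal sign with }l\ge2\}
+\sum_{\substack{\text{facing pairs}\\ \text{of opposite sign}}}(l-1).
\]
\end{prop}

\begin{proof}
Put $[x]=1+\lm+\dots+\lm^{x-1}$. A single class of $x\ge2$ crossings has
polynomial $\pm[x]$, so $\delta=1$.

Next take two facing classes. The polynomial of a closed $3$-braid is, up to a
unit, $(1-\tr\psi+\det\psi)/(1-\lm+\lm^2)$, where $\psi$ is the Burau matrix:
\[
\psi(\sigma_1^x)=\begin{pmatrix}\lm^x&[x]\\0&1\end{pmatrix},\qquad
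\psi(\sigma_2^y)=\begin{pmatrix}1&0\\-\lm[y]&\lm^y\end{pmatrix}
\qquad(x,y>0).
\]
The matrix $\psi(\sigma_1^x\sigma_2^y)$ is divisible by $\lm$. So for equal
signs $\delta=1$ if $l\ge2$, while for $l=1$ we have a connected sum and
$\delta=2$. For opposite signs we use
\[
\lm^y\,\psi(\sigma_1^x\sigma_2^{-y})\equiv
\begin{pmatrix}[x]\\1\end{pmatrix}\begin{pmatrix}\lm&1\end{pmatrix}
\pmod{\lm^2}.
\]
A product of $l$ such matrices has trace $\equiv1+l\lm$. The terms $1$ and
$\det\psi$ do not contribute, since both classes have at least two crossings.
Hence $\delta=l+1$.

In general, put all Seifert discs below the sphere. The homology of the surface
is a direct sum over the classes, and two summands can link only if their
classes face each other. Since $\Sigma(D)$ is a tree, we can grade the classes
so that, at each oriented circle, those on the right have degree one higher
than those on the left. A cycle on the left that is pushed off the common disc
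to the left is split from the cycles on the right. Thus $S=S_0+C$, where $S_0$
is the direct sum of the matrices of the classes, and $C$ shifts the degree by
one in a fixed direction. It follows that $\det S=\pm1$ and
\[
\delta=\tr(S^{-1}S^T)=\tr(S_0^{-1}S_0^T)-\tr(S_0^{-1}CS_0^{-1}C^T).
\]
The first trace is the number $s(D)-1$ of classes. The second is a sum over the
facing pairs, each term depending on that pair alone. These terms were found
above.
\end{proof}

\section{Odd crossing number achiral knots}\label{S4}

\subsection{Theorem and examples}

For $k\ge2$ let $K_k$ be the link with the Tait graph $\Gamma$ on the left of
Figure \ref{fig}. Its edges, with their weights, are
\begin{equation}\label{Gamma}
\begin{array}{lllll}
12:1\quad & 14:1/k\quad & 24:1/2\quad & 23:-1/2\quad & 46:-1/2\\
15:1 & 35:k & 56:2 & 16:-2 & 34:-2
\end{array}
\end{equation}
and its faces are $124$, $234$, $146$, $156$, $1235$ and $3465$.

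\begin{figure}[ht]
\centering
\tikzset{vx/.style={circle,draw,inner sep=1.5pt},
wt/.style={fill=white,inner sep=1pt,font=\small}}
\begin{tikzpicture}[scale=1.25]
\node[vx](1)at(0.6,0){1};\node[vx](2)at(-0.8,-0.3){2};
\node[vx](3)at(-2,-1.5){3};\node[vx](4)at(-2,1.5){4};
\node[vx](5)at(2,-1.5){5};\node[vx](6)at(2,1.5){6};
\draw(1)--node[wt]{$1$}(2);\draw(1)--node[wt]{$1$}(5);
\draw(1)--node[wt]{$1/k$}(4);\draw(3)--node[wt]{$k$}(5);
\draw(2)--node[wt]{$1/2$}(4);\draw(5)--node[wt]{$2$}(6);
\draw(2)--node[wt]{$-1/2$}(3);\draw(1)--node[wt]{$-2$}(6);
\draw(4)--node[wt]{$-1/2$}(6);\draw(3)--node[wt]{$-2$}(4);
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[scale=1.25]
\node[vx](1)at(0.6,0){1};\node[vx](7)at(-0.8,-0.3){7};
\node[vx](3)at(-2,-1.5){3};\node[vx](4)at(-2,1.5){4};
\node[vx](5)at(2,-1.5){5};\node[vx](8)at(0.6,1.5){8};
\node[vx](9)at(2,0.8){9};
\draw(1)--node[wt]{$-2$}(7);\draw(1)--node[wt]{$1$}(5);
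\draw(1)--node[wt]{$1/k$}(4);\draw(3)--node[wt]{$k$}(5);
\draw(7)--node[wt]{$-1$}(4);\draw(5)--node[wt]{$-2$}(9);
\draw(7)--node[wt]{$-1$}(3);\draw(1)--node[wt]{$1$}(8);
\draw(1)--node[wt]{$1$}(9);\draw(8)--node[wt]{$1$}(9);
\draw(4)--node[wt]{$1$}(8);\draw(3)--node[wt]{$-2$}(4);
\end{tikzpicture}
\caption{\label{fig}The self-dual graph $\Gamma$, and the Tait graph of $D$.}
\end{figure}

\begin{theorem}\label{odd}
For every $k\ge2$, $K_k$ is a prime amphicheiral knot of crossing number
$2k+13$.
\end{theorem}

From now on we fix $k$, and write $K=K_k$ and $m=k+6$.

\begin{lemma}\label{diagram}
$K$ is an amphicheiral knot, it has a diagram $D$ with $2m+1$ crossings, and
\begin{equation}\label{detK}
\det K=58h^2+166h+221,\qquad\text{where } h=k-2 .
\end{equation}
\end{lemma}

\begin{proof}
Exchanging the two rows of \eqref{Gamma} inverts the weights. It carries the
edges at the vertices $1,\dots,6$ to the edges around the faces $1235$, $156$,
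$146$, $3465$, $124$, $234$. So $\Gamma$ is its own dual with reciprocal
weights, and $K$ is amphicheiral.

Now make the following five moves.
\begin{enumerate}
\item Let $7$ be the middle vertex of the path $23$. Replace the star at $2$ by
a triangle. The new edges are $14:1$, $47:-1$ and $17:-2$.
\item Flype the new edge $14$ to the other side of the path of weight $1/k$.
\item Replace the triangle $14:1$, $16:-1$, $46:-1/2$ by a star $48:1$,
$68:-1$, $18:2$.
\item Replace the triangle $18:1$, $68:-1$, $16:-1$ by a star $19:1$, $69:-1$,
$89:1$.
\item Only the edges $69:-1$ and $56:2$ remain at the vertex $6$. They form the
rational tangle of fraction $(-1+\frac12)^{-1}=-2$. Replace them by $59:-2$.
\end{enumerate}
The result is the diagram $D$ on the right of Figure \ref{fig}, with $2k+13$
crossings:
\[
14:1/k,\qquad 35:k,\qquad 15,18,19,48,89:1,\qquad 37,47:-1,\qquad 17,34,59:-2 .
\]
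In its Laplacian delete the vertex $1$, and eliminate $7$, $8$ and $9$, whose
principal minor is $4$. This gives
\[
\det K=4k\left|\det\begin{pmatrix}
k-\frac{11}4&\frac94&-k\\[1mm] \frac94&\frac1k-\frac74&-2\\[1mm] -k&-2&k+11
\end{pmatrix}\right|=58k^2-66k+121 ,
\]
which is \eqref{detK}. This number is odd, so $K$ is a knot.
\end{proof}

\subsection{Invariants}

\begin{lemma}\label{Astate}
$D$ is $A$-adequate, with $v(D)=m$, $\alpha(D)=5$ and $\beta(D)\le3$. We have
$\chi(D)=-1$ if $k=2$, and $\chi(D)=0$ if $k\ge3$.
\end{lemma}

\begin{proof}
The edges of negative weight form two components, on $\{1,7,3,4\}$ and on
$\{5,9\}$. Let $L$ and $L'$ be their outer loops. The other loops are $Q$ in
the face $347$, the bigons $B_{17},B_{34},B_{59}$, a loop $R$ around the vertex
$8$, and $k-1$ loops on the path $14$. No trace joins a loop to itself. The
blocks of $G(D)$ are the triangles $LQB_{34}$ and $LL'R$, the edges $LB_{17}$
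and $L'B_{59}$, and the path $14$ closed up at $L$. The last is a $k$-cycle if
$k\ge3$, and one multiple connection if $k=2$.

The two traces of $LQ$, and also those of $LB_{17}$, separate the part of $L$
at the vertex $1$ from the parts at $3$ and $4$. So each of these connections
is intertwined with $LL'$, with $LR$, and for $k=2$ with the path. The only
other multiple connection is $L'B_{59}$, and it is intertwined just with $LL'$.
Hence $IG(D)$ is $K_{2,3}$ (for $k=2$) or $K_{2,2}$, with one pendant edge.
\end{proof}

\begin{lemma}\label{Sstate}
$D$ is a tree diagram with $s(D)=6$, $c_-(D)=m$ and $c_+(D)=m+1$. The knot $K$
has genus $g=m-2$, and
\begin{equation}\label{polys}
\Delta_K=\pm t^{-g}(1-5t+\dots),\qquad V_K=\pm t^{-g-1}(1-\beta(D)\,t+\dots).
\end{equation}
\end{lemma}

\begin{proof}
Join the black corners at all crossings of $14,18,48,34,59$, and separate them
at the others. We obtain six circles: the outer boundary $O$ of the subgraph
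formed by $14,18,48,34$, the face $148$, a circle around $7$, and
$B_{34},L',B_{59}$. The crossings join them as follows.
\[
\begin{array}{c|l|l|c}
\text{class}&\text{circles}&\text{edges}&\text{sign}\\ \hline
\sa&O,\ L'&15,\ 19,\ 89,\ 35&+\\
\sbb&O,\ B_{34}&34&+\\
\scc&O,\ 7&17,\ 37,\ 47&-\\
\sd&O,\ \text{face }148&14,\ 18,\ 48&-\\
\se&L',\ B_{59}&59&+
\end{array}
\]
This graph is a tree. So the state surface is orientable, and the state is the
Seifert state. A crossing is positive exactly if it has been $A$-spliced, which
gives the signs and $c_\pm(D)$. Along $O$ and $L'$ we read the cyclic words
\[
\scc^2\sa^2\,\sd\,\sa\,\sd\,\sbb\,\sa^k\,\scc\,\sbb\,\scc\,\sd^k
\qquad\text{and}\qquad \sa^{k+1}\se\,\sa^2\se .
\]
The facing pairs of equal sign are $\sa\sbb$, $\scc\sd$ and $\sa\se$, all of
index $2$. Those of opposite sign are $\sa\sd$, of index $3$, and $\sbb\scc$,
of index $2$. By Proposition \ref{second}, $D$ is full, so that $2g=2m-4$, and
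$\delta=5-3+2+1=5$. The formula for $V_K$ follows from Theorem \ref{TDL} and
Lemma \ref{Astate}.
\end{proof}

\subsection{Primeness}

The following relation is well known for closed $3$-braids of writhe zero
\cite{Jo}.

\begin{lemma}\label{narrow}
Let $J$ be a knot with $P_J(u,z)=P_J(u^{-1},z)$ and $\Delta_J\ne1$. Then
$\max\deg_uP_J\ge2$, and in case of equality
\[
V_J=t+2+t^{-1}-(t+1+t^{-1})\,\Delta_J .
\]
\end{lemma}

\begin{proof}
If the degree is at most $2$, then $P_J=P_J(1,z)+(u^{-1}-u)^2f(z)$ for some
$f$. The identity $P_J(u,u^{-1}-u)=1$ gives $f=(1-P_J(1,z))/z^2\ne0$. Now
substitute $u=t$ and $z=t^{1/2}-t^{-1/2}$.
\end{proof}

\begin{lemma}\label{prime}
$K$ is prime.
\end{lemma}

\begin{proof}
Mirroring permutes the prime factors of $K$. Group them into summands, each of
which is an amphicheiral prime knot or a sum $J\,\#\,!J$. Every summand has a
symmetric skein polynomial. It also has $\Delta\neq1$, because the equality
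$\spn\Delta=2g$ passes from $K$ to its summands. By \eqref{MFW} for $D$, and by
symmetry, $\max\deg_uP_K\le4$.

If there is more than one summand, then by Lemma \ref{narrow} there are exactly
two, both of degree $2$. The same lemma then gives $\min\deg V_K=-g-2$,
contrary to \eqref{polys}. If $K=J\,\#\,!J$, then $\Delta_K=\Delta_J^2$ has an
even second coefficient, again contrary to \eqref{polys}.
\end{proof}

\section{Proof of main result}

\subsection{Start of proof: counting Seifert circles}

Suppose that $K$ has a diagram $E$ with at most $2m$ crossings. By Corollary
\ref{red} and Lemmas \ref{Astate} and \ref{Sstate}, $E$ is $A$-adequate and
\begin{equation}\label{data}
c_\pm(E)=m,\qquad v(E)=m-1,\qquad \alpha(E)=4,\qquad
\chi(E)=\begin{cases}-1&\text{if }k=2,\\ \phantom{-}0&\text{if }k\ge3.\end{cases}
\end{equation}
As $!E$ is also a diagram of $K$, whatever we deduce about $E$ from this
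assumption holds for $!E$ too.

\begin{lemma}\label{five}
$E$ is full and has five Seifert circles.
\end{lemma}

\begin{proof}
The number $2m-s(E)+1$ is even, and at least $\spn\Delta_K=2m-4$. So it
suffices to exclude $s(E)\le3$. In that case $\max\deg_uP_K\le2$ by
\eqref{MFW}, and Lemma \ref{narrow} gives $V_K=\pm t^{-g-1}(1-4t+\dots)$. This
contradicts \eqref{polys}, since $\beta(D)\le3$.
\end{proof}

\subsection{Restricting the Seifert graph}\label{S52}

\begin{lemma}\label{braids}
$E$ is a tree diagram. It has two negative classes, which face each other and
form a $3$-braid of four syllables, each of length at least $2$. The same is
true of the positive classes.
\end{lemma}

\begin{proof}
By Lemma \ref{square} each class has a sign. Let $\rho_-$ be the number of
edges in a spanning forest of the negative subgraph of $\Sigma(E)$, and define
$\rho_+$ likewise. The $A$-state arises from the Seifert state by changing the
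splicing at the $m$ negative crossings. Begin with one crossing from each edge
of the forest. These changes merge circles, and each later one adds at most one
circle. Thus
\[
m-1=v(E)\le 5+m-2\rho_- .
\]
If no two negative classes face each other, then each component of the negative
subdiagram is a plane graph with the Seifert circles as vertices, and equality
holds by Euler's formula. Therefore, for either sign,
\begin{equation}\label{rank}
\rho_\pm\le3,\text{ with equality unless two classes of that sign face each other.}
\end{equation}

Suppose that $\Sigma(E)$ is not a tree. By Lemma \ref{square}, after mirroring,
it has a $4$-cycle with three negative edges. Since $\rho_-\le3$, all classes
at the fifth circle are positive. If the fourth edge of the cycle is negative,
then there is only one positive class, or there are two in a common block,
which cannot face each other. This contradicts \eqref{rank}. If the fourth edge
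is positive, then the three negative twists turn the four circles into a single
loop, apart from the bigons within the twists. The traces of the fourth class
have both ends on this loop, so $E$ is not $A$-adequate.

Hence $\Sigma(E)$ is a tree, and $\rho_++\rho_-=4$. By \eqref{rank} there are
two classes of each sign, and they face each other. Let $l$ be the index of the
negative pair. In the $A$-state a negative syllable of length $x$ encloses
$x-1$ \emph{small} loops. The remaining arcs of the negative braid join up to
one loop $M$, and the other two Seifert circles survive as loops. So
$m-1=(m-2l)+3$, and $l=2$. A syllable of length $1$ would give a trace with
both ends on $M$.
\end{proof}

The two braids have one Seifert circle in common, which we now call $O$. The
graph $G(E)$ arises from four blocks joined at $M$, one for each negative
syllable, by adding two vertices, the other two circles of the positive braid.
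By planarity we have:
\begin{itemize}
\item[$(*)$] A positive class that meets $O$ from the same side as a negative
class lies between two consecutive crossings of the latter. So its traces reach
the small loops of at most one syllable.
\end{itemize}
Two facing classes have equal weights in the Tait graph exactly if they form an
alternating braid, that is, if their signs are opposite. With \eqref{side} this
tells us from which side each trace meets a loop.

\begin{lemma}\label{middle}
$O$ is the middle circle of both braids.
\end{lemma}

\begin{proof}
Otherwise, after mirroring, the circles of the positive braid are $O,Y,Y'$ in
this order. The edge $YY'$ is a block of $G(E)$. Since $\alpha(E)=4$, the
traces from $Y$ must reach the small loops of two syllables. By $(*)$, then,
just one negative class meets $O$, and it faces the positive one.

Let $\sd$ be the negative class that misses $O$. If both its syllables had even
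length, the strand along its end circle would close up to a separate component.
So one of them has length at least $3$, and at most one gives a multiple
connection.

Only $M$ and $Y$ carry traces on both sides. One side of $M$ carries only the
traces of $\sd$, and one side of $Y$ only those of $YY'$. Hence the edges of
$IG(E)$ form two stars, with at most the vertex $MY$ in common. So $IG(E)$ is a
forest. It contains the vertex $YY'$, and thus $\chi(E)>0$, contrary to
\eqref{data}.
\end{proof}

\subsection{Diagram patterns}\label{S53}

Let $\sa$ and $\scc$ be the positive and the negative class on one side of $O$,
and $\sbb$ and $\sd$ those on the other. The diagram is determined by the
cyclic word in $\sa,\sbb,\scc,\sd$ that we read along $O$, in either direction.
The classes $\sa,\sd$ have one weight, and $\sbb,\scc$ the other. Let $Y_\sa$
and $Y_\sbb$ be the circles joined to $O$ by $\sa$ and by $\sbb$. Each of the
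following operations turns the word of $E$ into a word of $!E$:
\begin{itemize}
\item[(I)] exchange $\sa\leftrightarrow\scc$ and $\sbb\leftrightarrow\sd$;
\item[(II)] exchange $\sa\leftrightarrow\sd$ and $\sbb\leftrightarrow\scc$, and
read backwards.
\end{itemize}
An exponent $+$ stands for an unspecified positive integer.

\begin{lemma}\label{shape}
Up to mirroring, the word of $E$ is $U\,\sa^r\sbb^+\,W\,\scc^+\sd^q$, where
$q,r\geq2$,
\[
U=\scc^+\sbb^+\scc^+\sbb^+\qquad\text{and}\qquad
W=\sa^i\,\sd^+\sa^+\sd^+\sa^+\,\sd^j\quad(i,j\ge0).
\]
\end{lemma}

\begin{proof}
By $(*)$ neither $Y_\sa$ nor $Y_\sbb$ joins two of the four blocks. Since
$\alpha(E)=4$, each of them must have at least two neighbours in $G(E)$. So the
gap between two letters $\scc$ that contains all letters $\sa$ also contains a
$\sd$-syllable $\sD_1$, and some $\sa$ lies between two letters of $\sD_1$.
Likewise, the gap between two letters $\sd$ that contains all letters $\sbb$
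contains a $\scc$-syllable $\sC_1$, and some $\sbb$ lies between two letters of
$\sC_1$.

Read the word so that the negative syllables come in the order
$\sC_1,\sD_1,\sC_2,\sD_2$. All letters $\sa$ lie between $\sC_1$ and $\sC_2$,
and all letters $\sbb$ between $\sD_2$ and $\sD_1$. So $\sC_2\sD_2=\scc^+\sd^q$
is not interrupted by positive letters. In the rest of the word the first
positive letter is $\sbb$ and the last is $\sa$. The positive letters therefore
read $\sbb^+\sa^r\sbb^+\sa^+$, and the two middle syllables lie after $\sC_1$
and before $\sD_1$. This gives the word $U\sa^r\sbb^+W\scc^+\sd^q$, with $U$ a
word in $\sbb,\scc$ and $W$ a word in $\sa,\sd$.

In $W$ some $\sa$ lies between two letters $\sd$. By the same argument for
$!E$, some $\sd$ lies between two letters of an $\sa$-syllable, which can only
be the one in $W$. So the letter changes at least three times in $W$, and
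similarly in $U$. The indices $l_{\sa\sd}$ and $l_{\sbb\scc}$ are half the
numbers of maximal powers in $\sa W\sd$ and in $\scc U\sbb$, so both are at
least $2$. Proposition \ref{second} and \eqref{polys} give
\[
5=4-2+(l_{\sa\sd}-1)+(l_{\sbb\scc}-1).
\]
Using (I), we may assume $l_{\sbb\scc}=2$ and $l_{\sa\sd}=3$. Then $U$ and $W$
are as claimed.
\end{proof}

\begin{lemma}\label{word}
Up to mirroring, the word of $E$ is
\begin{equation}\label{final}
\scc\,\sbb\,\scc\,\sbb\;\sa^r\sbb^2\;\sd^y\sa\,\sd\,\sa^x\;\scc^2\sd^q,
\qquad\text{with}\quad \{r,x+1\}=\{q,y+1\}=\{2,k\}.
\end{equation}
\end{lemma}

\begin{proof}
We keep the notation of the last proof. Only $M$ carries traces of both
weights, so all intertwining occurs there. Let $\mu$ be the arc of $O$ from
$\sC_1$ to $\sD_1$, and $\nu$ the arc from $\sD_1$ to $\sC_2$. The loop $M$
runs forwards along $O$ and backwards along the other two circles of the
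negative braid. It passes $\mu$, $\nu$ and the two end traces of each negative
syllable in the cyclic order
\[
\sC_1\ \ \mu\ \ \sD_1\ \ \sD_2\ \ \sC_1\ \ \sC_2\ \ \sD_2\ \ \sD_1\ \ \nu\ \ \sC_2 .
\]
The vertices of $IG(E)$ are therefore the following.
\begin{itemize}
\item The negative syllables of length $2$. Among these, each $\scc$-syllable
is intertwined with each $\sd$-syllable.
\item The connection $MY_\sa$. It has traces on $\mu$, and on $\nu$ exactly if
$j=0$. Only then is it intertwined with the $\scc$-syllables of length $2$.
\item The connection $MY_\sbb$. All its traces lie on $\mu$, so it is
intertwined at most with $MY_\sa$.
\item The multiple connections from $Y_\sa$ or $Y_\sbb$ to small loops. These
are isolated.
\end{itemize}
Since $\chi(E)\le0$, the graph $IG(E)$ has a cycle. This cycle must pass
through $\sC_1$, $\sC_2$ and two of $\sD_1,\sD_2,MY_\sa$. If $j>0$, then
$\sD_1$ has length at least $3$ and $MY_\sa$ lies on no cycle, which is
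impossible. So $j=0$, and $\sC_1$, $\sC_2$ and one of $\sD_1,\sD_2$ have length
$2$. The remaining negative syllable has length $m-6=k$.

The first Betti number of $IG(E)$ is now $2$ if $k=2$, and $1$ if $k\ge3$. By
\eqref{data}, the graph is connected. Hence the power $\sa^+$ between the two
powers $\sd^+$ of $W$ is a single letter, as it would otherwise give an
isolated vertex.

The operation (II) preserves the form in Lemma \ref{shape}, so we can apply all
this to $!E$. We find that $i=0$, that both $\sbb$-syllables have length $2$,
that the $\sa$-syllables have lengths $2$ and $k$, and that the second power
$\sd^+$ of $W$ is a single letter.
\end{proof}

\subsection{Concluding part: determinant test}\label{S54}

\begin{proof}[Proof of Theorem \ref{odd}]
By Lemmas \ref{diagram} and \ref{prime}, it remains to exclude the diagrams
\eqref{final}. Colour black the regions along $O$ on the side of $\sa$ and
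$\scc$, and the interiors of the circles joined to $O$ by $\sd$ and $\sbb$.
Call the last two regions $4$ and $6$. Up to a common change of sign, the Tait
graph has the edges
\[
\begin{array}{lllll}
\sa:&01:1/r,\quad 13:1,\quad 03:1/x,&\quad&\sd:&14:y,\quad 34:1,\quad 24:q,\\
\scc:&02:-1/2,\quad 25:-1,\quad 05:-1,&&\sbb:&56:-1,\quad 06:-1,\quad 16:-2.
\end{array}
\]
Put $J=2xy+x+y+1$ and $I=J+q(2x+1)$. In the Laplacian delete the vertex $0$,
and eliminate the pairs $3,4$ and $5,6$, whose principal minors are $I/x$ and
$11$. We obtain $\det E=22\,rI\,|\det(X-Z)|$, where
\[
X=\frac1{rI}\begin{pmatrix}I+r(2y+1)+qrJ&-qr(J-1)\\-qr(J-1)&qrJ\end{pmatrix},
\qquad
Z=\frac1{22}\begin{pmatrix}20&-4\\-4&25\end{pmatrix}.
\]
Here $\det Z=1$ and $rI\det X=q\bigl(J+r(2y+1)\bigr)$. So $\det E$ is the
absolute value of
\[
25\bigl(J+q(2x+1)+r(2y+1)\bigr)+qr(37J+8)-22\bigl((q+r)J+2qr(x+y+1)\bigr).
\]
With $h=k-2\ge0$, the possibilities in \eqref{final} give
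\[
\begin{array}{c|r}
(r,x,q,y)&\det E\qquad\quad\\ \hline
(k,1,k,1)&61h^2+174h+229\\
(k,1,2,k-1)\ \text{ or }\ (2,k-1,k,1)&118h^2+266h+229\\
(2,k-1,2,k-1)&170h^2+358h+229
\end{array}
\]
Each value exceeds $\det K=58h^2+166h+221$. So $E$ does not exist, and the
crossing number of $K$ is $2m+1=2k+13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{odd} covers the odd $n\ge17$, and the knot of \cite{HTW} covers
$n=15$. For $n=2j+2$ take the rational link with Conway notation $j\,1\,1\,j$.
Its fraction is $p/q$ with $p=2j^2+2j+1$ and $q=2j+1$. As $p$ is odd and
$q^2\equiv-1\pmod p$, it is an amphicheiral $2$-bridge knot \cite{Sch}, and in
particular prime. Its reduced alternating diagram has $n$ crossings and is
minimal \cite{Ka,Mu,Th1}.
\end{proof}

\begin{thebibliography}{HTW}
\bibitem[AC]{AC} M.~E.~AlSukaiti and N.~Chbili, \emph{Alexander polynomials of
closed alternating braids}, arXiv:2310.14539.
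\bibitem[DL]{DL} O.~T.~Dasbach and X.-S.~Lin, \emph{On the head and the tail of
the colored Jones polynomial}, Compos. Math. \textbf{142} (2006), 1332--1342.
\bibitem[FW]{FW} J.~Franks and R.~F.~Williams, \emph{Braids and the Jones
polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987), 97--108.
\bibitem[Gr]{Gr} H.~Gruber, \emph{Estimates for the minimal crossing number},
arXiv:math/0303273.
\bibitem[HTW]{HTW} J.~Hoste, M.~Thistlethwaite and J.~Weeks, \emph{The first
1,701,936 knots}, Math. Intelligencer \textbf{20} (1998), no.~4, 33--48.
\bibitem[Jo]{Jo} V.~F.~R.~Jones, \emph{Hecke algebra representations of braid
groups and link polynomials}, Ann. of Math. \textbf{126} (1987), 335--388.
\bibitem[Ka]{Ka} L.~H.~Kauffman, \emph{State models and the Jones polynomial},
Topology \textbf{26} (1987), 395--407.
\bibitem[LM]{LM} W.~B.~R.~Lickorish and K.~C.~Millett, \emph{A polynomial
invariant of oriented links}, Topology \textbf{26} (1987), 107--141.
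\bibitem[LT]{LT} W.~B.~R.~Lickorish and M.~B.~Thistlethwaite, \emph{Some links
with non-trivial polynomials and their crossing-numbers}, Comment. Math. Helv.
\textbf{63} (1988), 527--539.
\bibitem[Mo]{Mo} H.~R.~Morton, \emph{Seifert circles and knot polynomials},
Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.
\bibitem[Mu]{Mu} K.~Murasugi, \emph{Jones polynomials and classical conjectures
in knot theory}, Topology \textbf{26} (1987), 187--194.
\bibitem[Sch]{Sch} H.~Schubert, \emph{Knoten mit zwei Br\"ucken}, Math. Z.
\textbf{65} (1956), 133--170.
\bibitem[St1]{St} A.~Stoimenow, \emph{Non-triviality of the Jones polynomial
and the crossing numbers of amphicheiral knots}, arXiv:math/0606255.
\bibitem[St2]{St2} A.~Stoimenow, \emph{Tait's conjectures and odd crossing
number amphicheiral knots}, arXiv:0704.1941.
\bibitem[Th1]{Th1} M.~B.~Thistlethwaite, \emph{A spanning tree expansion of the
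Jones polynomial}, Topology \textbf{26} (1987), 297--309.
\bibitem[Th2]{Th2} M.~B.~Thistlethwaite, \emph{On the Kauffman polynomial of an
adequate link}, Invent. Math. \textbf{93} (1988), 285--296.
\end{thebibliography}

\end{document}
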